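\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that planar graphs of girth at least five\\
are $4$-recolourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartier, Bousquet, Feghali, Heinrich, Moore and Pierron proved that any two
$4$-colourings of a planar graph of girth at least five can be transformed
into each other by recolouring one vertex at a time. We give a short,
self-contained proof. It consists of one reduction, for configurations with at
most nine vertices, and one count of pentagonal faces.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{colouring} is a proper vertex colouring
with colours from $\{1,2,3,4\}$. A \emph{move} changes the colour of one vertex
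and keeps the colouring proper. Two colourings are \emph{equivalent} if a
sequence of moves leads from one to the other.

\begin{theorem}[Bartier et al.\ \cite{B}]\label{main}
Any two colourings of a planar graph of girth at least five are equivalent.
That is, its $4$-recolouring graph is connected.
\end{theorem}

The $k$-recolouring graph of a $d$-degenerate graph is connected when
$k\ge d+2$, by a theorem of Dyer, Flaxman, Frieze and Vigoda \cite{DFFV}, found
also by Cereceda, van den Heuvel and Johnson \cite{CHJ}. This gives
Theorem~\ref{main} with five colours, or with girth at least six. The theorem
fails with three colours (for $C_6$) and with girth four (for the cube).

To our knowledge, the only previous proof of Theorem~\ref{main} is the
original one. It fixes a $3$-colouring by Gr\"otzsch's theorem and reduces two
configurations, with $5$ and $14$ vertices, by separate case analyses. It then
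extends these configurations recursively to two infinite families, which
discharging shows to be unavoidable.

\paragraph{What is new.}
Our contribution is a simpler proof, with three changes.
\begin{enumerate}
\item One lemma about a path on four vertices replaces both case analyses.
It gives a single reduction that covers all our configurations.
\item The counting rule depends on the given colouring. This removes the
infinite families.
\item Permuting the colours replaces Gr\"otzsch's theorem. We assume only
Euler's formula and elementary facts about plane graphs.
\end{enumerate}
We keep several ideas from \cite{B}: the focus on pentagons with four vertices
of degree three, the pattern \eqref{dead}, the propagation property $(*)$ in
Section~\ref{count}, and the weights $2\deg(v)-6$. Lemma~\ref{push} is standard
\cite{FJP,B,CCCHK}. All the recolouring facts we use are proved below.

\section{The theorem from two propositions}

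Throughout, $G$ is a planar graph with no cycle of length three or four. Thus
every $5$-cycle is induced, and a vertex outside a $5$-cycle has at most one
neighbour on it.

Given a colouring $\alpha$, a vertex is \emph{free} if it can be recoloured by
one move, and \emph{locked} otherwise. So a vertex is locked exactly when its
closed neighbourhood contains all four colours. A vertex is \emph{frozen} if it
has the same colour in all colourings equivalent to $\alpha$; equivalently, it
is locked in all of them. A set of vertices is frozen if all its members are.

A \emph{petal} at a vertex $v$ is a path $u_1u_2u_3u_4$ of vertices of degree
three such that $vu_1u_2u_3u_4$ is a $5$-cycle. A \emph{flower} consists of a
vertex $v$ and $k\in\{0,1,2\}$ petals at $v$, where
\begin{itemize}
\item $k=0$ and $\deg(v)\le2$; or
\item $k=1$ and $\deg(v)\le4$; or
\item $k=2$, $\deg(v)\le5$, and the petals are disjoint with no edge between
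them.
\end{itemize}

\begin{proposition}\label{reduce}
Let $F$ be a flower such that all colourings of $G-F$ are equivalent. Then all
colourings of $G$ in which $F$ is not frozen are equivalent.
\end{proposition}

\begin{proposition}\label{find}
If $G$ is nonempty and connected, then in every colouring of $G$ there is a
flower that is not frozen.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on the number of vertices, and may assume that $G$ is nonempty
and connected. By induction, Proposition~\ref{reduce} applies to every flower.

Let $\alpha$ and $\beta$ be colourings. By Proposition~\ref{find}, some flower
is not frozen in $\alpha$. This flower is also not frozen in the colouring
$\alpha'$ obtained from $\alpha$ by permuting the four colours cyclically. So
$\alpha$ and $\alpha'$ are equivalent. They differ at every vertex, and hence
\emph{no} vertex is frozen in $\alpha$. Now take a flower that is not frozen in
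$\beta$. It is not frozen in $\alpha$ either, so $\alpha$ and $\beta$ are
equivalent.
\end{proof}

\section{Recolouring a petal}

A locked vertex of degree three has neighbours of three distinct colours, so
recolouring any one of its neighbours makes it free.

\begin{lemma}\label{push}
If a path $Q$ of vertices of degree three contains a free vertex, then the
colour of any given vertex $x$ of $Q$ can be changed by moves in $Q$.
\end{lemma}

\begin{proof}
If $x$ is free, recolour it. Otherwise recolour a free vertex nearest to $x$
along $Q$. This frees the next vertex towards $x$, and we repeat.
\end{proof}

Call a petal \emph{alive} if it contains a free vertex, and \emph{dead}
otherwise. For a petal $u_1u_2u_3u_4$ at $v$, let $w_i$ denote the neighbour of
$u_i$ outside the $5$-cycle. The four vertices $w_i$ are distinct. We write
$\varphi$ for the current colouring.

\begin{lemma}\label{petal}
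Let $P=u_1u_2u_3u_4$ be a petal at $v$.
\begin{enumerate}
\item[\textup{(a)}] If $P$ is dead, then up to renaming the colours,
\begin{equation}\label{dead}
\varphi(v)=4,\qquad
\varphi(u_1,u_2,u_3,u_4)=(1,2,3,1),\qquad
\varphi(w_1,w_2,w_3,w_4)=(3,4,4,2).
\end{equation}
In particular, $P$ is alive unless $v$, $w_2$ and $w_3$ all have the same
colour.
\item[\textup{(b)}] Let $P$ be alive and let $b\ne\varphi(v)$ be a colour. By
moves in $P$ we can ensure that neither end of $P$ has colour $b$, and that $P$
would be alive if the colour of $v$ were replaced by $b$.
\item[\textup{(c)}] If $\varphi(w_2)\ne\varphi(w_3)$, then by moves in $P$ we
can ensure that $\varphi(u_2)=\varphi(w_3)$ and $\varphi(u_3)=\varphi(w_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the edges incident with $P$ matter in this proof. Whenever $u_2$ and $u_3$
are both locked,
\begin{equation}\label{middle}
\{\varphi(u_1),\varphi(w_2)\}=\{\varphi(u_4),\varphi(w_3)\}
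=\{1,2,3,4\}\setminus\{\varphi(u_2),\varphi(u_3)\}.
\end{equation}

(a) Since $u_1$ and $u_4$ are locked, $\varphi(v)$ differs from $\varphi(u_2)$
and $\varphi(u_3)$, so it lies in the set \eqref{middle}. As $v$ is adjacent to
$u_1$ and $u_4$, this forces $\varphi(v)=\varphi(w_2)=\varphi(w_3)$, and then
$\varphi(u_1)=\varphi(u_4)$. The colours of $w_1$ and $w_4$ are now determined,
because $u_1$ and $u_4$ are locked.

\smallskip
(b) Reversing $P$ if necessary, assume that $\varphi(w_2)=b$ implies
$\varphi(w_3)=b$. Use Lemma~\ref{push} to make $\varphi(u_1)\ne b$. Suppose
that now $\varphi(u_4)=b$. Then $\varphi(w_3)\ne b$, so $\varphi(w_2)\ne b$,
and \eqref{middle} fails. Hence $u_2$ or $u_3$ is free, and Lemma~\ref{push},
applied to $u_2u_3u_4$, changes the colour of $u_4$ without touching $u_1$. So
we may assume that neither end has colour $b$.

Suppose that giving $v$ colour $b$ would make $P$ dead. By (a), we may name the
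colours so that $b=4$ and the $u_i$ and $w_i$ are coloured as in \eqref{dead}.
The present colour of $v$ is $2$ or $3$. Reversing $P$ and exchanging the names
$2$ and $3$ preserves \eqref{dead}, so assume $\varphi(v)=2$. Make the moves
\[
u_4\to4,\qquad u_3\to1,\qquad u_4\to3.
\]
Now $P$ is coloured $(1,2,1,3)$. Its ends avoid $b$, and $u_2$ is free whatever
the colour of $v$.

\smallskip
(c) Suppose that neither equality holds. Then $u_2,u_3,w_2,w_3$ have four
distinct colours, so the first move made at $u_2$ or $u_3$ necessarily creates
one of the equalities. We can reach such a move by (a) and Lemma~\ref{push}.
So by symmetry assume $\varphi(u_3)=\varphi(w_2)$. Then $u_2$ is free. Apply
Lemma~\ref{push} to $u_1u_2$ to make $\varphi(u_1)\ne\varphi(w_3)$, and then
give $u_2$ the colour $\varphi(w_3)$.
\end{proof}

\section{Proof of Proposition~\ref{reduce}}

Let $F$ consist of $v$ and $k$ petals, let $H=G-F$, and let $N$ be the set of
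neighbours of $v$ in $H$. By the definition of a flower,
\[
|N|\le2\qquad\text{and}\qquad |N|+k\le3.
\]
Moreover, the vertices $w_i$ of each petal lie in $H$, and moves in one petal
do not affect the other. Call a colouring \emph{good} if all petals of $F$ are
alive. Applying Lemma~\ref{petal}(b) to each petal and then recolouring $v$
gives the following.
\begin{itemize}
\item[$(\dagger)$] From a good colouring, moves in $F$ lead to a good colouring
in which $v$ has any prescribed colour that does not occur on $N$.
\end{itemize}

\paragraph{Step 1: if $F$ is not frozen, we can reach a good colouring.}
First reach a colouring in which $F$ has a free vertex, and suppose it is not
good. If all petals are dead, then $v$ is free, and recolouring $v$ frees their
ends. Otherwise one petal is alive, the other is dead, and $|N|\le1$. By
Lemma~\ref{petal}(a), the ends of the dead petal share a colour. So some colour
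$b$ occurs neither on these ends nor on $N\cup\{v\}$. Apply
Lemma~\ref{petal}(b) to the alive petal and recolour $v$ with $b$. Now both
petals are alive.

\paragraph{Step 2: every move of $H$ can be followed from one good colouring to
another.}
Consider a good colouring, and a move of its restriction to $H$ that gives a
vertex $x$ the colour~$c$.

If $x\in N$, then $x$ has no neighbour in any petal. As $|N|\le2$, we can use
$(\dagger)$ to make $\varphi(v)\ne c$. Then recolour $x$ with $c$. The petals
stay alive.

If $x\notin N$, use $(\dagger)$ to give $v$ a colour that differs, for each
petal, from the colour that $w_2$ will have after the move. This is possible
since $|N|+k\le3$. In each petal $x$ has at most one neighbour; if it has colour
$c$, change its colour by Lemma~\ref{push}. Then recolour $x$ with $c$. All
petals are now alive by Lemma~\ref{petal}(a).

\paragraph{Step 3: all good colourings are equivalent.}
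Form $H'$ from $H$ by adding the edge $w_2w_3$ for each petal. A triangle-free
planar graph on $n\ge3$ vertices has at most $2n-4$ edges, and we added at most
two. So every nonempty subgraph of $H'$ has a vertex of degree at most three,
and $H'$ can be coloured greedily. Fix a colouring $\gamma$ of $H'$ and a colour
$b\notin\gamma(N)$.

Start from any good colouring. All colourings of $H$ are equivalent, so by
Step~2 we can reach a good colouring that agrees with $\gamma$ on $H$. Give $v$
the colour $b$ by $(\dagger)$. Then use Lemma~\ref{petal}(c) in each petal to
give $u_2$ the colour $\gamma(w_3)$ and $u_3$ the colour $\gamma(w_2)$. Any two
colourings obtained in this way differ only at ends of petals. These ends are
neighbours of $v$, hence pairwise nonadjacent, so the differences can be removed
one move at a time.

\medskip
Steps 1 and 3 prove the proposition.\qed

\section{Proof of Proposition~\ref{find}}\label{count}

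Fix a colouring of $G$, and suppose that every flower is frozen. A vertex of
degree at most two would be free and would form a flower, so $G$ has minimum
degree at least three. Embed $G$ in the plane. Every face has length at least
five, and the faces of length five, which we call \emph{pentagons}, are bounded
by $5$-cycles. Let there be $n$ vertices, $m$ edges and $p$ pentagons. Euler's
formula gives $2m\ge6(m-n+2)-p$, that is,
\[
p\ \ge\ 4m-6n+12\ =\ 12+\sum_{v}\bigl(2\deg(v)-6\bigr).
\]
For a contradiction, we let each pentagon collect one unit from its vertices in
such a way that each vertex $v$ pays at most $2\deg(v)-6$.

Every pentagon has two vertices of the same colour. In each frozen pentagon,
choose two such vertices, and call their common neighbour on the pentagon its
\emph{apex}. An apex is locked and has two neighbours of the same colour, so its
degree is at least four. If its degree is four, it has only one such pair of
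neighbours, so it is the apex of only one pentagon. Call a vertex \emph{light}
if it has degree three or is an apex of degree four, and \emph{heavy} otherwise.

\begin{itemize}
\item[$(*)$] \emph{All neighbours of a frozen light vertex $x$ are frozen.}
\end{itemize}
Otherwise some sequence of moves recolours a neighbour of $x$; let $y$ be the
first one recoloured. The neighbours of $x$ have distinct colours, except for
one frozen pair when $x$ is an apex. So no other neighbour shares the colour of
$y$, and recolouring $y$ frees $x$, a contradiction.

\begin{itemize}
\item[$(**)$] \emph{A non-frozen pentagon with at most one heavy vertex
consists of a vertex $v$ of degree at least five and a petal at $v$ with no
frozen vertex.}
\end{itemize}
Indeed, write the pentagon as $vu_1u_2u_3u_4$ with all $u_i$ light. If some
$u_i$ were frozen, all five vertices would be frozen by $(*)$. So no $u_i$ is
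frozen. In particular no $u_i$ is an apex, so they have degree three and form a
petal. Since every flower is frozen, $\deg(v)\ge5$.

\paragraph{The rule.}
\emph{A frozen pentagon collects its unit from its apex. Any other pentagon
collects its unit in equal shares from its heavy vertices.}

\medskip
By $(**)$ the rule is well defined. Each payment is $1$ or at most $\frac12$. A
vertex of degree three pays nothing. An apex of degree four pays $1$. Any other
vertex of degree four pays at most $4\cdot\frac12=2$, by $(**)$. A vertex of
degree $d\ge6$ pays at most $d\le2d-6$.

It remains to show that a vertex $v$ of degree five pays at most $4$. If it pays
more than $4=3+2\cdot\frac12$, then it pays $1$ to each of four pentagons
$f_1,f_2,f_3,f_4$, which we number consecutively around $v$. By $(**)$, each
$f_i$ either is frozen with apex $v$, or consists of $v$ and a petal $P_i$ with
no frozen vertex. Consecutive faces share a neighbour of $v$, so all four are of
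the same kind. If they are of the first kind, then all five neighbours of $v$
have the same colour, which is impossible as $v$ is locked.

So they are of the second kind. By the girth condition, and because the
neighbours of $v$ have degree three, the petals $P_1,\dots,P_4$ are disjoint
except that consecutive ones share an end. If no edge joins $P_1$ to $P_3$, then
$v,P_1,P_3$ form a flower. Otherwise let $xy$ be such an edge. By the girth
condition neither $x$ nor $y$ is adjacent to $v$, so neither lies on $P_2$ or
$P_4$. The edge $xy$, together with arcs from its ends to $v$ through $f_1$ and
$f_3$, forms a closed curve that separates $P_2$ from $P_4$. Hence no edge joins
$P_2$ to $P_4$, and $v,P_2,P_4$ form a flower. In both cases we have a flower
that is not frozen, a contradiction.\qed

\end{document}
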